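\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\scF}{\mathscr F}
\newcommand{\Fe}{\mathscr F_{\rm even}}
\newcommand{\Fo}{\mathscr F_{\rm odd}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sK}{\mathsf K}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

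\begin{document}

\title[Spectral gaps for fermions with arbitrary hopping]
{Persistence of spectral gaps for interacting fermions with arbitrary hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a gapped system of free fermions and add a weak interaction, which need not be self-adjoint. We prove that the gap persists, with a loss that is linear in the coupling, under no assumption on the one-particle Hamiltonian other than the gap itself. The hopping need not decay, no geometry is involved, and the constants depend neither on the number of modes nor on the bandwidth. The linear order is optimal. The interaction is measured in a norm that weights its terms exponentially in their degree, and we show that for non-self-adjoint interactions no subexponential weight suffices. In place of Lieb--Robinson bounds or expansions, the proof uses a maximum principle for overlaps with Gaussian states.
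\end{abstract}

\maketitle

\section{Introduction}

We study Hamiltonians $H=H_0+V$ of fermions, where $H_0$ is quadratic and gapped and $V$ is an extensive interaction whose individual terms are small. The question is whether $H$ has a gap that is uniform in the size of the system. We begin with density-density interactions and leave the general statement to Section~\ref{sec:setup}. Let $\Lambda$ be any finite set with at least two elements, and let
\[
H_0=\sum_{x,x'\in\Lambda}h(x,x')\,c^+_xc^-_{x'},\qquad
V=g\sum_{x,x'\in\Lambda}v(x,x')\,n_xn_{x'} .
\]
Here $c^\pm_x$ are the creation and annihilation operators, $n_x=c_x^+c_x^-$, $g\in\bC$, and the chemical potential is included in $h$.

\begin{theorem}\label{thm:preview}
There is an absolute constant $C$ with the following property. Assume that
\begin{enumerate}
\item the matrix $h$ is self-adjoint and has no spectrum in $(-\rho,\rho)$;
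\item $\sum_{x'}\big(|v(x,x')|+|v(x',x)|\big)\le1$ for all $x\in\Lambda$.
\end{enumerate}
If $C|g|<\rho$, then $H$ has a simple eigenvalue $E_0$ such that all other eigenvalues $E$ satisfy
\[
\Re(E-E_0)\ge\rho-C|g| .
\]
Those with the same fermion parity as $E_0$, in particular those with the same particle number, satisfy $\Re(E-E_0)\ge2(\rho-C|g|)$.
\end{theorem}

Nothing is required of the matrix elements of $h$. The model may live on an expander or on the complete graph, the hopping may fail to be summable, and $\norm h$ may be arbitrarily large. Our general result, Theorem~\ref{thm:gap}, covers pairing terms in $H_0$ and even multibody interactions. It states that in each parity sector the interacting gap is at least $1-O(\veps)$ times the free one, where $\veps$ is the size of $V$ relative to the one-particle energies.

Let us compare this with what is known. For translation-invariant models, weakly interacting gapped fermions were treated by constructive methods in \cite{GMP}. Hastings \cite{H} adapted the stability theory of frustration-free systems \cite{BHM,MZ} to free fermions, and Koma \cite{K} gave a detailed version of that argument; see also \cite{NSY}. The gap bound of \cite{H} is linear in the coupling. These works need a self-adjoint $V$ and exponential decay of both hopping and interaction on a $d$-dimensional lattice, and their constants depend on $d$ and on the decay.

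The starting point of the present paper is the work of De Roeck and Salmhofer \cite{DRS}. They use convergent perturbation theory, which admits non-self-adjoint $V$ and power-law decay, and which requires the free covariance to be absolutely summable. For the model above on $(\bZ/L\bZ)^d$, with exponentially decaying $h$ and $v$, they obtain a gap of at least $\rho-O(|g|^{1/(1+k)})$, where $k$ is the smallest integer above $d/2$. They point out that their method does not reach $k=0$, and that a gap close to $2\rho$ is to be expected at fixed particle number. Theorem~\ref{thm:preview} gives both, and it removes the decay hypothesis on $h$ altogether. As far as we know, all earlier stability theorems for generic weak interactions need such a hypothesis.

The method is as follows. We pair the ground state $\psi$ with the Gaussian states $\bra A$, labelled by the antisymmetric matrices with $\norm A\le1$, and represent a vector $\chi$ by the holomorphic function $u(A)=\langle A|\chi\rangle/\langle A|\psi\rangle$. The free evolution contracts the ball of matrices, however nonlocal $h$ is. At a boundary point where $\Re u$ is maximal, the derivative of $u$ is described by a positive matrix $M$, and $H_0$ produces a damping proportional to $\tr M$. Each interaction term is bounded by a few diagonal entries of $M$, so that their sum is again bounded by $\tr M$. This trace takes the place of the sums over space that require decay in other approaches.

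Some ingredients have close precedents. Controlling the logarithm of the ground state wave function goes back to Kirkwood and Thomas \cite{KT}. Deriving a gap from the diameter of the range of a ratio of generating polynomials, together with the Schwarz lemma, is the argument of Bravyi, Gosset, Liu and Wong \cite{BGLW} for Lee--Yang spin systems. It was extended to complex generators by Wei \cite{W}, and it is related to the complex Perron--Frobenius theory of Rugh \cite{R}. We use it in Lemma~\ref{lem:contraction}. Gaps induced by an external field were also obtained from Lee--Yang theorems in \cite{RT} and, for a class of fermionic interactions, in \cite{RMZT}. These Lee--Yang results are not perturbative, but they rest on sign conditions on the interaction, which are not available here. Lemmas~\ref{lem:local} and~\ref{lem:regular} replace those conditions.

Section~\ref{sec:setup} contains the results, some examples, and what remains open. The proofs are in Section~\ref{sec:proof}, except for one local estimate, which is proven in Section~\ref{sec:local}. The Appendix contains a counterexample for subexponential weights.

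\section{Setup and main result}\label{sec:setup}

\subsection{The CAR algebra}

Let $\scF$ be the Fock space of $n\ge2$ fermionic modes, with annihilation operators $a_1,\dots,a_n$ and vacuum $\Omega$. It is the direct sum of the subspaces $\Fe$ and $\Fo$ on which $\sum_ja_j^*a_j$ is even and odd. For $x,y\in\bC^n$ we write $x\cdot y=\sum_jx_jy_j$ and $\langle x,y\rangle=\bar x\cdot y$. We set $a(x)=\sum_jx_ja_j$ and $a^*(x)=\sum_jx_ja^*_j$. Both are linear in $x$, and $\{a(x),a^*(y)\}=x\cdot y$. A \emph{field} is an operator
\[
\phi(\xi)=a(p)+a^*(q),\qquad \xi=(p,q)\in\bC^{2n}.
\]
Since $\{\phi(\xi)^*,\phi(\xi')\}=\langle\xi,\xi'\rangle$, the scalar product of fields is invariant under Bogoliubov transformations. A \emph{monomial of degree $m$} is a product $\phi(\xi_1)\cdots\phi(\xi_m)$ of fields of operator norm at most $1$.

\subsection{The Hamiltonian}

Let $H_0$ be any self-adjoint quadratic Hamiltonian with a unique ground state. After a Bogoliubov transformation and the subtraction of a constant,
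\begin{equation}\label{eq:H0}
H_0=\sum_{j=1}^n\omega_j\,a_j^*a_j,\qquad 0<\omega_1\le\omega_2\le\dots\le\omega_n .
\end{equation}
Thus $\Omega$ is the free ground state, and parity is counted relative to it. The free gap is $\omega_1$ in $\Fo$ and $\omega_1+\omega_2$ in $\Fe$. We write $K=\operatorname{diag}(\omega_1,\dots,\omega_n)$ and $\sK=K\oplus K$. The latter is the modulus of the operator $[H_0,\,\cdot\,]$ acting on fields.

For the lattice Hamiltonian of the Introduction, $n=|\Lambda|$, and the $\omega_j$ are the absolute values of the eigenvalues of $h$. The $2n$ operators $c_x^\pm$ form an orthonormal basis of the space of fields.

The full Hamiltonian is $H=H_0+V$, where $V$ is an even operator, not necessarily self-adjoint.

\subsection{Norms}

Every even $V$ can be written, in many ways, as a finite sum
\begin{equation}\label{eq:V}
V=v_0+\sum_\alpha v_\alpha O_\alpha,\qquad
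O_\alpha=\phi(\xi_{\alpha,1})\cdots\phi(\xi_{\alpha,m_\alpha}),
\end{equation}
with complex coefficients and monomials $O_\alpha$ of even degree $m_\alpha\ge2$. For $b>1$, we associate with this representation the positive $2n\times2n$ matrix
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_\alpha|v_\alpha|\,b^{m_\alpha}\sum_{i=1}^{m_\alpha}\xi_{\alpha,i}\,\xi_{\alpha,i}^* .
\end{equation}
We define $\norm V_{b,K}$ as the infimum of all $\veps$ such that $\Gamma\le\veps\sK$ for some representation. In particular, $\norm V_{b,K}\le\norm\Gamma/\omega_1$.

If the $O_\alpha$ are products of the $c_x^\pm$, then $\Gamma$ is diagonal in that basis, and
\begin{equation}\label{eq:lattice}
\norm V_{b,K}\le\frac1{\omega_1}\max_{x,\pm}\sum_\alpha|v_\alpha|\,b^{m_\alpha}\,
\#\{\text{factors $c_x^\pm$ in }O_\alpha\}.
\end{equation}
So $\norm V_{b,K}$ measures the strength of the interaction per site, in units of the gap. The definition itself refers to no basis.

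\subsection{Persistence of the gap}

Throughout, ``simple'' means algebraically simple.

\begin{theorem}\label{thm:gap}
For every $b>\sqrt2$ there is a constant $C_b$, depending only on $b$, such that the following holds. If
\[
\theta:=C_b\norm V_{b,K}<1,
\]
then $H$ has a simple eigenvalue $E_0$ with eigenvector in $\Fe$, and every other eigenvalue $E$ satisfies
\[
\Re(E-E_0)\ge
\begin{cases}
(1-\theta)(\omega_1+\omega_2)&\text{if $E$ is an eigenvalue on $\Fe$},\\
(1-\theta)\,\omega_1&\text{if $E$ is an eigenvalue on $\Fo$}.
\end{cases}
\]
\end{theorem}

Both bounds are optimal up to the value of $C_b$. Indeed, for $0<s<1$ the choice $V=-sH_0$ has $\norm V_{b,K}\le sb^2$ and multiplies both gaps by exactly $1-s$.

For the interaction in Theorem~\ref{thm:preview}, \eqref{eq:lattice} gives $\norm V_{2,K}\le16|g|/\rho$. Hence that theorem follows, with $C=16C_2$.

We next translate the hypothesis into the two lattice norms in common use. The first is that of \cite{DRS}. Write $V$ in normal ordered form with antisymmetric kernels,
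\[
V=\sum_{\bar m+m\ge2}\frac1{\bar m!\,m!}\sum_{\bar x\in\Lambda^{\bar m},\,x\in\Lambda^m}
v_{\bar m,m}(\bar x;x)\,c^+_{\bar x_1}\cdots c^+_{\bar x_{\bar m}}c^-_{x_1}\cdots c^-_{x_m}.
\]
Let $|v_{\bar m,m}|_{1,\infty}$ be the largest value of the sum of $|v_{\bar m,m}|$ over all arguments but one, and set
\begin{equation}\label{eq:N1}
\cN(V)=\sum_{\bar m,m}\frac{3^{\bar m+m}}{\bar m!\,m!}\,|v_{\bar m,m}|_{1,\infty}.
\end{equation}
For the second, write $V=\sum_{X\subset\Lambda}V_X$ with $V_X$ even and supported in $X$, fix $\kappa>3$, and set
\begin{equation}\label{eq:N2}
\cN(V)=\max_{x}\sum_{X\ni x}\kappa^{|X|}\norm{V_X}.
\end{equation}

\begin{corollary}\label{cor:lattice}
There is a constant $C$, absolute in the case \eqref{eq:N1} and depending only on $\kappa$ in the case \eqref{eq:N2}, with the following property. If $C\cN(V)<\omega_1$, then $E_0$ is simple, and $\Re(E-E_0)\ge\omega_1-C\cN(V)$ for all other eigenvalues.
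\end{corollary}

\begin{proof}
In the first case take $b=3/2$. Since $k2^{-k}\le1/2$, \eqref{eq:lattice} gives $\norm V_{b,K}\le\cN(V)/(2\omega_1)$.

In the second case take $b^2=\kappa-1$. Expand $V_X=\sum_Sv_S\gamma_S$ in products of the $2|X|$ Majorana operators of $X$. These operators have norm $1$ and correspond to orthogonal vectors of length $\sqrt2$. Since $\sum_S|v_S|^2\le\norm{V_X}^2$, the Cauchy--Schwarz inequality gives $\sum_S|v_S|b^{|S|}\le(1+b^2)^{|X|}\norm{V_X}$. Hence $\norm\Gamma\le2\cN(V)$. In both cases we conclude by Theorem~\ref{thm:gap}.
\end{proof}

In \cite{DRS}, a gap $\rho<\omega_1$ is obtained if $\alpha_\rho\cN(V)<1$, where $\cN$ is \eqref{eq:N1} and $\alpha_\rho$ is an $\ell^1$ norm of the free covariance with weight $\E^{\rho|\tau|}$ in time. Corollary~\ref{cor:lattice} replaces $\alpha_\rho$ by $C/(\omega_1-\rho)$, which is the size of the corresponding operator norm on $\ell^2(\Lambda)$.

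\subsection{Exponential decay}

Let $P$ be the spectral projection of $H$ at $E_0$. For $\tau\ge0$ we define the ground state expectation and the truncated correlation function by
\[
\langle X\rangle_H=\tr(PX),\qquad
\langle X(\tau);Y\rangle_H=\tr\big(PX\E^{-\tau(H-E_0)}(1-P)Y\big).
\]

\begin{theorem}\label{thm:decay}
Under the hypothesis of Theorem~\ref{thm:gap}, let $X$ and $Y$ be monomials of degrees $m$ and $m'$. Then $|\langle X\rangle_H|\le b^m$ and
\[
|\langle X(\tau);Y\rangle_H|\le2\,b^{m+m'+2}\,\E^{-(1-\theta)\Delta\tau},
\]
where $\Delta=\omega_1+\omega_2$ if $m,m'$ are even and $\Delta=\omega_1$ if they are odd. For $H_0+zV$, both quantities are analytic in the disc $|z|<1/\theta$, and
\[
|\langle X\rangle_H-\langle X\rangle_{H_0}|\le2\theta\,b^m .
\]
\end{theorem}

Thus ground state perturbation theory converges uniformly in the volume, even when the covariance is not summable.

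\subsection{Examples and limitations}

\emph{Non-summable hopping.} On $(\bZ/L\bZ)^d$, let $h$ act in momentum space as multiplication by $-\rho$ on a set $\mathcal S$ and by $+\rho$ on its complement. The set $\mathcal S$ is arbitrary and may be the Fermi sea of a metal. For an interval in one dimension, the hopping and the free correlations decay like $1/|x|$, and $\alpha_\rho$ diverges with $L$. Theorem~\ref{thm:preview} applies uniformly in $L$ and $\mathcal S$.

\emph{Small mesh size.} Let $h$ be a gapped Schr\"odinger operator on a lattice of arbitrarily small mesh size. Let $f_y$ be wave packets with $\sum_yf_yf_y^*\le1$, and replace $n_x$ in the interaction by the smeared densities $c^+(f_y)c^+(f_y)^*$. Then $\norm\Gamma\le b^4|g|$ still holds, and so does Theorem~\ref{thm:preview}, with the same constant for every mesh size.

\emph{Soft modes.} The condition $\Gamma\le\veps\sK$ allows $V$ to be much larger than $\omega_1$, provided that it couples weakly to the modes of low energy. A local model with this feature is treated in \cite[Appendix B]{YCL}.

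The one hypothesis of Theorem~\ref{thm:gap} that we have not brought into its final form is the weight $b^m$. Proposition~\ref{prop:counter} shows that, when non-self-adjoint interactions are admitted, no subexponential weight can take its place. We do not know whether the theorem holds for $1<b\le\sqrt2$. The same proposition shows that, for $d\ge2$, decay of the interaction that is only exponential in the diameter of the support does not suffice. Self-adjoint interactions of this last kind are covered by \cite{H} when $h$ is local, and that part of \cite{H} is not contained in our result. Finally, the decay estimates of \cite{DRS} also hold at positive temperature, whereas we treat only the ground state.

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:decay}}\label{sec:proof}

We fix $b>\sqrt2$ and a representation \eqref{eq:V} with $\Gamma\le\veps\sK$. We choose $\eta,\delta_0\in(0,1]$ so small that
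\[
\beta:=\sqrt2\,(1+\eta)^2\,\E^{2\delta_0}<b,
\]
and we set
\begin{equation}\label{eq:constants}
c_1=6\eta^{-3},\qquad c_2=\sup_{m\ge1}m(\beta/b)^m,\qquad C_b=\max\{4c_1,\,5c_2/\delta_0\}.
\end{equation}
We assume $C_b\veps<1$. Until Section~\ref{sec:conclusion}, we also assume that $n$ is even.

\subsection{Overlaps with Gaussian states}

Let $\fB$ be the set of complex antisymmetric $n\times n$ matrices with $\norm A\le1$, and let $\fU\subset\fB$ be the subset of unitary ones. We write $x\wedge y=xy^T-yx^T$. We use the following normal form \cite{Y}. An antisymmetric matrix with range in a subspace $S$ can be written as
\begin{equation}\label{eq:youla}
A=\sum_{j=1}^{\lfloor\dim S/2\rfloor}s_j\,x_j\wedge y_j,\qquad s_j\ge0,
\end{equation}
with orthonormal $x_1,y_1,x_2,y_2,\ldots\in S$, and then $\norm A=\max_js_j$.

Let $u$ be holomorphic near $\fB$. Regarding the $s_j$ as variables in the closed unit disc and applying the maximum principle to each in turn, we see that \emph{$\Re u$ and $|u|$ attain their maxima over $\fB$ at points of $\fU$}.

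For antisymmetric $A$, define the linear functional
\[
\bra A=\bra\Omega\exp\Big(\tfrac12\sum_{j,k}A_{jk}a_ja_k\Big).
\]
The CAR imply
\begin{equation}\label{eq:rules}
\bra{A+z\,x\wedge y}=\bra A\big(1+z\,a(x)a(y)\big),\qquad
\bra Aa^*(q)=\bra Aa(Aq).
\end{equation}
In the normal form \eqref{eq:youla}, $\norm{\bra A}^2=\prod_j(1+s_j^2)$. The functionals $\bra A$ with $A\in\fB$ separate the points of $\Fe$, since the components of $\chi\in\Fe$ are Taylor coefficients of $\langle A|\chi\rangle$.

We call $\psi\in\Fe$ \emph{$\delta$-regular} if $F(A):=\langle A|\psi\rangle$ has no zero in $\fB$ and
\[
G_A(x,y):=\frac{\langle A|a(x)a(y)\psi\rangle}{F(A)}
\quad\text{satisfies}\quad |G_A(x,y)|\le\delta\norm x\norm y
\]
for all $A\in\fB$ and $x,y\in\bC^n$. The vacuum is $0$-regular. By \eqref{eq:rules}, $G_A(x,y)$ is the derivative of $\log F$ in the direction $x\wedge y$. Putting $A'-A$ in normal form and integrating along the segment from $A$ to $A'$, we obtain
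\begin{equation}\label{eq:ratio}
|F(A')|\le\E^{2k\delta}|F(A)|\qquad\text{if $A,A'\in\fB$ and $\operatorname{rank}(A'-A)\le2k$.}
\end{equation}

Given a $\delta$-regular $\psi$, we define for $\chi\in\scF$
\[
u_\chi(A)=\frac{\langle A|\chi\rangle}{F(A)},\qquad
\norm\chi_\infty=\max_{A\in\fB}|u_\chi(A)|,\qquad
\osc\chi=\max_{A,A'\in\fB}|u_\chi(A)-u_\chi(A')| .
\]
The function $u_\chi$ is holomorphic near $\fB$. Moreover, $\norm\cdot_\infty$ is a norm on $\Fe$, and $\osc$ is a norm on $\Fe/\bC\psi$.

\subsection{The derivative at a maximum}

For $U\in\fU$, put $Jx=U\bar x$. Then $J$ is antiunitary, $J^2=-1$, and $Jx\perp x$. A $J$-invariant subspace $S$ has an orthonormal basis of the form $x_1,Jx_1,\dots,x_k,Jx_k$, and $S^\perp$ is $J$-invariant too. Let $P_S$ be the orthogonal projection onto $S$. Since $U=\sum_j(Jy_j)y_j^T$ for every orthonormal basis $(y_j)$ of $\bC^n$, we have
\begin{equation}\label{eq:split}
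U=U_S+U_{S^\perp},\qquad U_S:=P_SU=\sum_{i=1}^kJx_i\wedge x_i .
\end{equation}
If $Z\in\fB$ has range in $S$, then $U_{S^\perp}+Z\in\fB$.

\begin{lemma}\label{lem:M}
Let $u$ be holomorphic near $\fB$, and let $\Re u$ attain its maximum over $\fB$ at $U\in\fU$. Define the matrix $M$ by
\[
\langle x,My\rangle=\dd u(U)[Jx\wedge y],\qquad x,y\in\bC^n .
\]
Then $M\ge0$ and $MJ=JM$. Moreover, $\dd u(U)[U_S]=\frac12\tr(MP_S)$ for every $J$-invariant $S$, and
\begin{equation}\label{eq:kyfan}
\tr(KM)\ge\tfrac12(\omega_1+\omega_2)\tr M .
\end{equation}
\end{lemma}

\begin{proof}
The defining expression is sesquilinear. If $\norm x=1$, then $U-z\,Jx\wedge x\in\fB$ whenever $|1-z|\le1$. Hence $\Re(z\langle x,Mx\rangle)\ge0$ for all $z$ with $\Re z>0$. So $\langle x,Mx\rangle$ is real and nonnegative. Next,
\[
\langle Jx,MJy\rangle=\dd u(U)[Jy\wedge x]=\langle y,Mx\rangle=\langle My,x\rangle=\langle Jx,JMy\rangle ,
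\]
so $MJ=JM$. The formula for $\dd u(U)[U_S]$ now follows from \eqref{eq:split}. The eigenspaces of $M$ are $J$-invariant, so $M$ is a nonnegative combination of orthogonal projections $Q$ of rank two. Each of them satisfies $\tr(KQ)\ge\omega_1+\omega_2$, and this gives \eqref{eq:kyfan}.
\end{proof}

\subsection{The local estimate}

The next lemma bounds the effect of a single monomial in terms of $M$. It is proven in Section~\ref{sec:local}. For $\xi=(p,q)$ we write $T\xi=p+Uq$, so that $\bra U\phi(\xi)=\bra Ua(T\xi)$.

\begin{lemma}\label{lem:local}
Let $U\in\fU$, and let $O=\phi(\xi_1)\cdots\phi(\xi_m)$ be a monomial. There are a set $\cA\subset\fB$ and a subset $\cE$ of the unit ball of $\bC^n$ with the following properties.

{\rm(a)} If $\psi$ is $\delta_0$-regular and $\chi\in\scF$, then
\[
|u_{O\chi}(U)|\le
\begin{cases}
\beta^m\sup_{A\in\cA}|u_\chi(A)|&\text{if $m$ is even},\\[2pt]
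\beta^m\sup_{A\in\cA,\,e\in\cE}|u_{a(e)\chi}(A)|&\text{if $m$ is odd}.
\end{cases}
\]

{\rm(b)} Let $u$ and $M$ be as in Lemma~\ref{lem:M}, and put $\mu(O)=\sum_{i=1}^m\langle T\xi_i,MT\xi_i\rangle$. Then, for all $A\in\cA$ and $e\in\cE$,
\[
|u(A)-u(U)|\le c_1\mu(O),\qquad\langle e,Me\rangle\le c_1\mu(O).
\]
\end{lemma}

The quantities $\mu(O_\alpha)$ can be summed without any use of geometry. The relation $MJ=JM$ says that $U^*MU=\bar M$. Since $K$ is diagonal, $\tr(\sK\,T^*MT)=\tr(KM)+\tr(K\bar M)=2\tr(KM)$. Therefore
\begin{equation}\label{eq:sum}
\sum_\alpha|v_\alpha|\,b^{m_\alpha}\mu(O_\alpha)=\tr(\Gamma\,T^*MT)\le2\veps\tr(KM).
\end{equation}

\subsection{A regular eigenvector implies a gap}

In this subsection and the next, $\psi$ is a $\delta_0$-regular eigenvector of $H$ with eigenvalue $E_0$, and $L=H-E_0$.

\begin{lemma}\label{lem:contraction}
Let $\chi\in\Fe$.

{\rm(a)} If $\Re u_\chi$ attains its maximum at $U\in\fU$, and $M$ is the matrix of Lemma~\ref{lem:M}, then
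\[
\Re u_{L\chi}(U)\ge(1-2c_1\veps)\tr(KM).
\]

{\rm(b)} With $\gamma=(1-2c_1\veps)(\omega_1+\omega_2)$, we have for all $\tau\ge0$
\[
\norm{\E^{-\tau L}\chi}_\infty\le\norm\chi_\infty,\qquad
\osc(\E^{-\tau L}\chi)\le\E^{-\gamma\tau}\osc\chi .
\]
In particular, $0$ is a simple eigenvalue of $L$ on $\Fe$, and all other eigenvalues on $\Fe$ have real part at least $\gamma$.
\end{lemma}

\begin{proof}
(a) Put $\chi'=\chi-u_\chi(U)\psi$. Then $L\chi'=L\chi$, $u_{\chi'}=u_\chi-u_\chi(U)$, and $\langle U|\chi'\rangle=0$. The constants $E_0$ and $v_0$ therefore drop out, and
\[
u_{L\chi}(U)=u_{H_0\chi'}(U)+\sum_\alpha v_\alpha\,u_{O_\alpha\chi'}(U).
\]
By \eqref{eq:rules}, $\dd u_\chi(U)[x\wedge y]=u_{a(x)a(y)\chi'}(U)$. Also $\bra Ua_j^*a_j=\bra Ua(Je_j)a(e_j)$, where $(e_j)$ is the standard basis. Hence $u_{H_0\chi'}(U)=\sum_j\omega_j\langle e_j,Me_j\rangle=\tr(KM)$. By both parts of Lemma~\ref{lem:local},
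\[
|u_{O_\alpha\chi'}(U)|\le c_1\beta^{m_\alpha}\mu(O_\alpha).
\]
Now use \eqref{eq:sum}.

(b) Multiplying $\chi$ by a phase, we may assume that $u_\chi(U)=\norm\chi_\infty$ for some $U\in\fU$. By (a), $\Re u_{L\chi}(U)\ge0$. Thus
\begin{equation}\label{eq:res1}
\norm{(1+sL)\chi}_\infty\ge\norm\chi_\infty\qquad(s\ge0).
\end{equation}

Next let $D=\osc\chi$. After multiplying $\chi$ by another phase, we may assume that $\max\Re u_\chi-\min\Re u_\chi=D$. Choose points $U_+,U_-\in\fU$ at which the maximum and the minimum are attained, and let $M_\pm$ be the matrices that Lemma~\ref{lem:M} assigns to $\pm u_\chi$ at $U_\pm$. The function $k(z)=u_\chi(zU_+)-u_\chi(zU_-)$ satisfies $k(0)=0$, $k(1)=D$, and $|k|\le D$ on the unit disc. By the Schwarz lemma, $|k(r)|\le rD$ for $0<r<1$. Hence
\[
\tfrac12(\tr M_++\tr M_-)=k'(1)\ge D .
\]
Applying (a) to $\chi$ and $-\chi$ and using \eqref{eq:kyfan}, we get $\Re\big(u_{L\chi}(U_+)-u_{L\chi}(U_-)\big)\ge\gamma D$. Thus
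\begin{equation}\label{eq:res2}
\osc\big((1+sL)\chi\big)\ge(1+s\gamma)\osc\chi\qquad(s\ge0).
\end{equation}

By \eqref{eq:res1}, $1+sL$ is invertible on $\Fe$. The two claimed bounds follow from \eqref{eq:res1}, \eqref{eq:res2} and $\E^{-\tau L}=\lim_{N\to\infty}(1+\tau L/N)^{-N}$. The second bound shows that the operator induced by $L$ on $\Fe/\bC\psi$ has its spectrum in $\{\Re z\ge\gamma\}$. Since $\gamma>0$, this gives the last assertion.
\end{proof}

\subsection{Regularity improves itself}

\begin{lemma}\label{lem:regular}
The eigenvector $\psi$ is $5c_2\veps$-regular.
\end{lemma}

\begin{proof}
Let $\delta\le\delta_0\le1$ be the smallest number for which $\psi$ is $\delta$-regular. We may assume $\delta>0$. There are unit vectors $f,g$ and a point $U\in\fU$ with $G_U(f,g)=\delta$. Put $\chi=a(f)a(g)\psi$ and $u=u_\chi$, so that $u(A)=G_A(f,g)$. Then $\Re u$ is maximal at $U$. Let $M$ be the matrix of Lemma~\ref{lem:M}. The linear forms $G_U(\cdot,g)$ and $G_U(f,\cdot)$ attain their norms at $f$ and $g$ respectively, so
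\begin{equation}\label{eq:extremal}
G_U(x,g)=\delta\langle f,x\rangle,\qquad G_U(f,x)=\delta\langle g,x\rangle .
\end{equation}

\emph{Step 1: $Mf=\delta^2f$ and $Mg=\delta^2g$.}
Since $a(f)^2=0$, the numerator of $u$ is constant along the line $U+z\,x\wedge f$. Its denominator equals $F(U)(1+zG_U(x,f))$. Thus, by \eqref{eq:extremal} and the antisymmetry of $G_U$,
\[
\dd u(U)[x\wedge f]=-\delta\,G_U(x,f)=\delta^2\langle g,x\rangle .
\]
In the same way, $\dd u(U)[x\wedge g]=-\delta^2\langle f,x\rangle$. Replacing $x$ by $Jx$ and using $\langle y,Jx\rangle=-\langle x,Jy\rangle$, we find $Mf=-\delta^2Jg$ and $Mg=\delta^2Jf$. It follows that $M(f+Jg)=-\delta^2(f+Jg)$. Since $M\ge0$, this forces $Jg=-f$ and $Jf=g$, and the claim follows.

\emph{Step 2: for every monomial $O$ of odd degree $m$,}
\begin{equation}\label{eq:odd}
|u_{Oa(g)\psi}(U)|,\ |u_{Oa(f)\psi}(U)|\ \le\ 3\beta^m\sqrt{c_1\mu(O)} .
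\end{equation}
Let $\cA$ and $\cE$ be the sets of Lemma~\ref{lem:local}. The linear form $\ell_A=G_A(\cdot,g)$ has norm at most $\delta$, and $\ell_U=\delta\langle f,\cdot\rangle$. For $A\in\cA$, Lemma~\ref{lem:local}(b) gives
\[
\norm{\ell_A-\ell_U}^2\le2\delta^2-2\delta\Re\ell_A(f)=2\delta\Re\big(u(U)-u(A)\big)\le2c_1\mu(O).
\]
For $e\in\cE$, Step 1 and Lemma~\ref{lem:local}(b) give
\[
|\ell_U(e)|^2=\delta^2|\langle f,e\rangle|^2\le\langle e,Me\rangle\le c_1\mu(O).
\]
Hence $|u_{a(e)a(g)\psi}(A)|=|\ell_A(e)|\le3\sqrt{c_1\mu(O)}$, and Lemma~\ref{lem:local}(a) yields the first bound. The second is obtained in the same way from the forms $G_A(f,\cdot)$.

\emph{Step 3: the commutator with an interaction term.}
Let $O=\phi(\xi_1)\cdots\phi(\xi_m)$ be a monomial of even degree, with $\xi_i=(p_i,q_i)$. Let $O_i$ and $O_{ij}$ denote $O$ with the indicated factors omitted. By the CAR,
\begin{align*}
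[O,a(f)a(g)]={}&\sum_i\pm(q_i\cdot f)\,O_i\,a(g)+\sum_i\pm(q_i\cdot g)\,O_i\,a(f)\\
&+\sum_{i\ne j}\pm(q_i\cdot g)(q_j\cdot f)\,O_{ij}.
\end{align*}
Put $\nu(O)=\sum_i\big(|q_i\cdot f|^2+|q_i\cdot g|^2\big)$. For the first two sums we use \eqref{eq:odd} and $\mu(O_i)\le\mu(O)$. For the third we use $|u_{O_{ij}\psi}(U)|\le\beta^m$, which follows from Lemma~\ref{lem:local}(a) because $u_\psi=1$. The Cauchy--Schwarz inequality then gives
\begin{align*}
|u_{[O,a(f)a(g)]\psi}(U)|
&\le\beta^m\Big(3\sqrt{2m\,\nu(O)\,c_1\mu(O)}+\tfrac12m\,\nu(O)\Big)\\
&\le\beta^m\big(c_1\mu(O)+5m\,\nu(O)\big).
\end{align*}

\emph{Step 4: conclusion.}
Put $\lambda=\langle f,Kf\rangle+\langle g,Kg\rangle>0$. Testing $\Gamma\le\veps\sK$ on the vectors $(0,\bar f)$ and $(0,\bar g)$ gives $\sum_\alpha|v_\alpha|b^{m_\alpha}\nu(O_\alpha)\le\veps\lambda$. Together with Step 3 and \eqref{eq:sum}, this yields
\[
|u_{[V,a(f)a(g)]\psi}(U)|\le2c_1\veps\tr(KM)+5c_2\veps\lambda .
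\]
Since $[H_0,a(x)]=-a(Kx)$, \eqref{eq:extremal} gives $u_{[H_0,a(f)a(g)]\psi}(U)=-\delta\lambda$. Finally, $L\chi=[H,a(f)a(g)]\psi$. So Lemma~\ref{lem:contraction}(a) implies
\[
(1-2c_1\veps)\tr(KM)\le-\delta\lambda+2c_1\veps\tr(KM)+5c_2\veps\lambda .
\]
As $4c_1\veps<1$ and $\tr(KM)\ge0$, we conclude that $\delta\le5c_2\veps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}\label{sec:conclusion}

It suffices to prove the theorem with $\theta=C_b\veps$, since we can then let $\veps$ decrease to $\norm V_{b,K}$.

Suppose first that $n$ is even. Let $I$ be the set of $s\in[0,1]$ for which $H_0+sV$ has a $\delta_0$-regular eigenvector. Lemmas~\ref{lem:contraction} and~\ref{lem:regular} apply to each of these operators, and $0\in I$.

The set $I$ is closed. Indeed, by \eqref{eq:ratio}, a $\delta_0$-regular vector with $F(0)=1$ satisfies $\E^{-n\delta_0}\le|F|\le\E^{n\delta_0}$ on $\fB$, so these vectors form a compact set.

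The set $I$ is also open in $[0,1]$. If $s\in I$, the eigenvalue in question is simple on $\Fe$ by Lemma~\ref{lem:contraction}, so the eigenvector can be continued continuously to nearby values of $s$. By Lemma~\ref{lem:regular} it is $5c_2\veps$-regular at $s$. Since $5c_2\veps<\delta_0$, it remains $\delta_0$-regular nearby.

Hence $1\in I$, and Lemma~\ref{lem:contraction} gives the assertion on $\Fe$.

For the remaining cases we add decoupled modes, which does not affect the inequality $\Gamma\le\veps\sK$. Their occupation numbers commute with the enlarged Hamiltonian. Its regular eigenvector belongs to a simple eigenvalue on the even subspace and has nonzero overlap with the vacuum, so the added modes are empty in it. It is therefore an even eigenvector of $H$.

If $n$ is odd, we add one mode of energy $\omega_n$ and obtain the assertion on $\Fe$. To treat $\Fo$, we add a mode of energy $\omega_0\in(0,\omega_1)$ and, if needed to make the number of modes even, another of energy $\omega_n$. If $E$ is an eigenvalue of $H$ on $\Fo$, then $E+\omega_0$ is an even eigenvalue of the enlarged system, with an eigenvector in which the first new mode is occupied. Hence
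\[
\Re(E-E_0)+\omega_0\ge(1-\theta)(\omega_0+\omega_1).
\]
Letting $\omega_0\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:decay}}

As above, we may take $n$ even. Let $\psi$ be the regular eigenvector, and write $P\chi=\pi(\chi)\psi$. Since $\E^{-\tau L}\to P$ as $\tau\to\infty$, Lemma~\ref{lem:contraction}(b) gives $|\pi(\chi)|\le\norm\chi_\infty$ for $\chi\in\Fe$. Applying this to $\chi-u_\chi(A)\psi$ for each $A\in\fB$, we get
\[
\norm{(1-P)\chi}_\infty\le\osc\chi .
\]
If $m$ is even, Lemma~\ref{lem:local}(a) gives $\norm{X\chi}_\infty\le b^m\norm\chi_\infty$, because the maximum of $|u_{X\chi}|$ is attained on $\fU$. Hence $|\langle X\rangle_H|=|\pi(X\psi)|\le b^m$. If $m$ is odd, then $\langle X\rangle_H=0$. For even $m$ and $m'$,
\[
|\langle X(\tau);Y\rangle_H|=\big|\pi\big(X(1-P)\E^{-\tau L}Y\psi\big)\big|
\le b^m\,\E^{-\gamma\tau}\osc(Y\psi)\le2\,b^{m+m'}\E^{-\gamma\tau}.
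\]

For odd $m$ and $m'$, add the decoupled mode of energy $\omega_0$ as before, with annihilation operator $a_0$. The truncated correlation of $Xa_0$ and $a_0^*Y$ in the enlarged system equals $\E^{-\omega_0\tau}\langle X(\tau);Y\rangle_H$. We apply the even case and let $\omega_0\to0$.

Finally, Theorem~\ref{thm:gap} applies to $H_0+zV$ for all $|z|<1/\theta$, so $E_0$ and $P$ are analytic in that disc. The last inequality of the theorem is the Schwarz lemma for $z\mapsto\langle X\rangle_{H_0+zV}-\langle X\rangle_{H_0}$, which is bounded by $2b^m$. \qed

\section{Proof of the local estimate}\label{sec:local}

We now prove Lemma~\ref{lem:local}. The plan is to vary $U$ only on the $J$-invariant subspace generated by the vectors $T\xi_i$. These vectors may be almost linearly dependent, and then the trace of $M$ over that subspace is not controlled by $\mu(O)$. We avoid this by tilting them slightly into additional modes.

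\subsection{Auxiliary modes}

Enlarge $\bC^n$ to $\bC^n\oplus\bC^{2m}$, with new standard basis vectors $d_1,d_1',\dots,d_m,d_m'$. Let $\Pi$ be the coordinate projection onto $\bC^n$, and let $\hat\fB$ be the ball of antisymmetric matrices on the larger space. We regard each $\chi\in\scF$ as a vector of the larger Fock space in which the new modes are empty. If $\hat A\in\hat\fB$, then $A=\Pi\hat A\Pi^T$ lies in $\fB$, and
\begin{equation}\label{eq:restrict}
\langle\hat A|\chi\rangle=\langle A|\chi\rangle,\qquad
\langle\hat A|a(x)\chi\rangle=\langle A|a(\Pi x)\chi\rangle .
\end{equation}
Put $\hat U=U\oplus\sum_id_i'\wedge d_i$. The associated antiunitary map $\hat J$ extends $J$ and sends $d_i$ to $d_i'$. With $\xi_i=(p_i,q_i)$, define
\[
\hat\phi_i=a(p_i+\eta d_i)+a^*(q_i),\qquad \hat O=\hat\phi_1\cdots\hat\phi_m,\qquad
\zeta_i=T\xi_i+\eta d_i .
\]
Then $\norm{\hat O}\le(1+\eta)^m$, and $\hat O\chi=O\chi$ for $\chi\in\scF$.

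Let $S$ be the span of the $2m$ vectors $\zeta_i,\hat J\zeta_i$. It is $\hat J$-invariant. The components of these vectors in $\bC^{2m}$ are orthogonal and have length $\eta$, so their Gram matrix is at least $\eta^2$. Hence $\dim S=2m$ and
\begin{equation}\label{eq:PS}
P_S\le\eta^{-2}\sum_{i=1}^m\big(\zeta_i\zeta_i^*+(\hat J\zeta_i)(\hat J\zeta_i)^*\big).
\end{equation}
Write $\hat U=W+\hat U_S$ as in \eqref{eq:split}, and put $t=1/(1+\eta)$. In what follows, $B$ and $Z$ denote antisymmetric matrices with range in $S$. The sets of the lemma are
\[
\cA=\{\Pi(W+Z)\Pi^T:\ \norm Z\le t\},\qquad
\cE=\{\Pi x:\ x\in S,\ \norm x\le1\}.
\]

\subsection{Proof of part (a)}

Let $\mathcal G_0$ be the closure of the set of functionals $c\bra{W+B}$ with $c\in\bC$. Let $\mathcal G_1$ be the closure of the set of functionals $c\bra{W+B}a(x)$ with $c\in\bC$ and $x\in S$. We claim that $\bra{\hat U}\hat O$ lies in $\mathcal G_0$ for even $m$, and in $\mathcal G_1$ for odd $m$.

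To see this, let $\hat A=W+B$. The vectors
\[
w_i=p_i+\eta d_i+\hat Aq_i=\zeta_i+(B-\hat U_S)q_i
\]
lie in $S$. By \eqref{eq:rules} and the CAR,
\[
\bra{\hat A}\hat\phi_i=\bra{\hat A}a(w_i),\qquad
\bra{\hat A}\hat\phi_i\hat\phi_j=\bra{\hat A}\big(w_i\cdot q_j+a(w_i)a(w_j)\big).
\]
For $c\ne0$ we have $\bra{\hat A}(c+a(w_i)a(w_j))=c\bra{\hat A+c^{-1}w_i\wedge w_j}$, and the case $c=0$ is a limit of this. So right multiplication by $\hat\phi_i\hat\phi_j$ preserves $\mathcal G_0$, and right multiplication by $\hat\phi_i$ maps $\mathcal G_0$ into $\mathcal G_1$. Since $\bra{\hat U}\in\mathcal G_0$, the claim follows.

Next we show that, for $\bra\Phi\in\mathcal G_0$ and $\chi\in\scF$,
\begin{equation}\label{eq:atomic}
|\langle\Phi|\chi\rangle|\le t^{-m}\,\frac{\norm{\bra\Phi}}{\norm{\bra W}}\,\sup_{A\in\cA}|\langle A|\chi\rangle| .
\end{equation}
By continuity, it suffices to consider $\bra\Phi=c\bra{W+B}$. Write $B=\sum_{j=1}^ms_jx_j\wedge y_j$ in normal form, so that $\norm{\bra\Phi}=|c|\,\norm{\bra W}\prod_j(1+s_j^2)^{1/2}$. By \eqref{eq:rules}, the polynomial
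\[
R(z_1,\dots,z_m)=\Big\langle W+\sum_jz_j\,x_j\wedge y_j\,\Big|\,\chi\Big\rangle
=\sum_{I\subset\{1,\dots,m\}}R_I\prod_{j\in I}z_j
\]
has degree at most one in each variable. The Cauchy--Schwarz inequality, followed by Parseval's identity on the torus $|z_j|=t$, gives
\[
|R(s_1,\dots,s_m)|\le\prod_j(1+s_j^2)^{1/2}\Big(\sum_I|R_I|^2\Big)^{1/2}
\le\prod_j(1+s_j^2)^{1/2}\;t^{-m}\max_{|z_j|=t}|R(z)| .
\]
In view of \eqref{eq:restrict}, this proves \eqref{eq:atomic}.

For $\bra\Phi\in\mathcal G_1$, the bound \eqref{eq:atomic} holds with the supremum replaced by that of $|\langle A|a(e)\chi\rangle|$ over $A\in\cA$ and $e\in\cE$. Indeed, let $\bra\Phi=c\bra{W+B}a(x)$ with $\norm x=1$. Write $B=B'+y\wedge x$, where $B'$ has range in $S\cap x^\perp$. Since $a(x)^2=0$, we may replace $B$ by $B'$. The normal form of $B'$ has $m-1$ terms, whose vectors are orthogonal to $x$. So the formula for $\norm{\bra\Phi}$ is unchanged, and the same argument applies with $a(x)\chi$ in place of $\chi$.

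We now take $\bra\Phi=\bra{\hat U}\hat O$. Then $\langle\Phi|\chi\rangle=\langle U|O\chi\rangle$ and
\[
\norm{\bra\Phi}\le(1+\eta)^m\norm{\bra{\hat U}}=(1+\eta)^m\,2^{m/2}\,\norm{\bra W}.
\]
For $A\in\cA$, the matrix $A-U=\Pi(Z-\hat U_S)\Pi^T$ has rank at most $2m$. So $|F(A)|\le\E^{2m\delta_0}|F(U)|$ by \eqref{eq:ratio}. Dividing \eqref{eq:atomic} by $|F(U)|$ gives part (a), with the constant
\[
t^{-m}(1+\eta)^m\,2^{m/2}\,\E^{2m\delta_0}=\beta^m .
\]

\subsection{Proof of part (b)}

Put $\hat u(\hat A)=u(\Pi\hat A\Pi^T)$. Its real part attains its maximum over $\hat\fB$ at $\hat U$. Since $\Pi\hat J=J\Pi$, the matrix that Lemma~\ref{lem:M} assigns to $\hat u$ is $\hat M=M\oplus0$. By \eqref{eq:PS} and $MJ=JM$,
\begin{equation}\label{eq:sigma}
\sigma:=\tr(\hat MP_S)\le2\eta^{-2}\mu(O).
\end{equation}
If $e=\Pi x$ with $x\in S$ and $\norm x\le1$, then $\langle e,Me\rangle=\langle x,\hat Mx\rangle\le\sigma$. This proves the second inequality in (b).

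The first is a boundary estimate of the type of Julia's lemma. If $k$ is holomorphic on the unit disc and $\Re k\ge0$, then the Schwarz--Pick lemma gives $|k'(z)|\le2|k(z)|/(1-|z|^2)$. Integrating along a radius,
\begin{equation}\label{eq:harnack}
\frac{1-r}{1+r}\,|k(0)|\le|k(r)|\le\frac{1+r}{1-r}\,|k(0)|,\qquad0\le r<1 .
\end{equation}
We first apply the lower bound to $k(z)=u(U)-\hat u(W+z\hat U_S)$. Here $k(1)=0$, and $k'(1)=-\sigma/2$ by Lemma~\ref{lem:M}. Letting $r\to1$, we obtain
\[
|u(U)-\hat u(W)|\le\sigma .
\]
Now let $\norm Z\le t$, and apply the upper bound to $k(z)=u(U)-\hat u(W+zZ/t)$ at $r=t$. With \eqref{eq:sigma}, this gives
\[
|u(U)-\hat u(W+Z)|\le\frac{1+t}{1-t}\,\sigma\le\frac3\eta\,\sigma\le6\eta^{-3}\mu(O)=c_1\mu(O).
\]
This completes the proof of Lemma~\ref{lem:local}. \qed

\appendix

\section{Subexponential weights do not suffice}

\begin{proposition}\label{prop:counter}
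Let $\varpi:\mathbb N\to[1,\infty)$ satisfy $\log\varpi(m)=o(m)$, and let $0<s<1$. There are a finite set $\Lambda$, a diagonal matrix $h$ with entries $\pm1$, and a particle number conserving interaction $V=\sum_\alpha v_\alpha O_\alpha$, with the following properties. The $O_\alpha$ are products of the $c_x^\pm$, and
\[
\max_{x,\pm}\sum_\alpha|v_\alpha|\,\varpi(m_\alpha)\,\#\{\text{factors $c_x^\pm$ in }O_\alpha\}\le(\varpi(2)+1)\,s .
\]
The operator $H_0+V$ has at least two eigenvalues of minimal real part, counted with algebraic multiplicity.
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of $k$ pairs of sites $(j,0),(j,1)$, and let $H_0=\sum_j(n_{j,1}-n_{j,0})$. Consider $H(w)=H_0+V(w)$ with
\[
V(w)=\I s\sum_{j=1}^k\big(c^+_{j,1}c^-_{j,0}+c^+_{j,0}c^-_{j,1}\big)+w\prod_{j=1}^kn_{j,0},
\qquad|w|\le r:=\frac s{\varpi(2k)} .
\]
All these interactions satisfy the stated bound.

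At $w=0$ the pairs decouple. An empty or full pair has energy $0$. On the one-particle states of a pair, the Hamiltonian is
\[
\mathsf h=\begin{pmatrix}-1&\I s\\ \I s&1\end{pmatrix},\qquad\text{with eigenvalues }\pm\lambda,\quad\lambda=\sqrt{1-s^2}.
\]
The spectral projection at $-\lambda$ is $\frac12(1-\mathsf h/\lambda)$. So the expectation of $n_{j,0}$ in the ground state is $p=\frac12(1+1/\lambda)$, and $p>1$.

Suppose that, for every $|w|\le r$, the operator $H(w)$ had exactly one eigenvalue $E_0(w)$ of minimal real part, counted with multiplicity. Then $E_0$ would be analytic in this disc, with $|E_0(w)|\le\norm{H(w)}\le2k+1$. First order perturbation theory gives $E_0'(0)=p^k$. By Cauchy's estimate, $p^k\le(2k+1)\,\varpi(2k)/s$, which is false for large $k$.
\end{proof}

The $2k$ sites can be placed in a cube of side $O(k^{1/d})$ in $\bZ^d$, with the two sites of each pair adjacent. For $d\ge2$, the choice $\varpi(m)=\exp(cm^{1/d})$ is subexponential for every $c>0$. This gives the statement about decay in the diameter made at the end of Section~\ref{sec:setup}.

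\end{document}
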